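\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Div}{Div}

\begin{document}

\title{A short proof of stochastic homogenization\\ for convolution type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Piatnitski and Zhizhina on the almost sure strong resolvent
convergence of convolution type operators in stationary ergodic media. We use a two-term ansatz with
a bounded stationary approximate corrector and estimate its discrepancy in the norm dual to the energy.
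Neither sublinearity of the corrector nor a compactness theorem is needed. The convolution kernel is only
required to be non-negative, even, non-zero and integrable, with a finite second moment.
\end{abstract}

\section{Introduction}

This note concerns the limit, as $\eps\to0$, of the non-local operators
\begin{equation}\label{L_intro}
(L^\eps u)(x)=\eps^{-d-2}\int_{\R^d}a\Big(\frac{x-y}{\eps}\Big)
\Lambda\Big(\frac x\eps,\frac y\eps\Big)\big(u(y)-u(x)\big)\,dy,
\end{equation}
where $a$ is an even kernel and $\Lambda$ is a symmetric stationary ergodic random field. Operators of this
kind describe non-local diffusion and the dispersal of populations, see \cite{AMRT}, and $\Lambda$ accounts
for the heterogeneity of the medium.

Piatnitski and Zhizhina treated periodic media in \cite{PZ17} and random media in \cite{PZ}. The main
theorem of \cite{PZ} states that, almost surely, the resolvents of $L^\eps$ converge strongly in
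$L^2(\R^d)$ to those of a deterministic elliptic operator with constant coefficients. Its proof constructs a
corrector with stationary increments, shows that this corrector grows sublinearly, and adds two further
terms to the expansion. One of these terms is controlled by a Fourier compactness argument. Our goal is a
proof of the same theorem in which none of these steps occurs.

Other methods have been applied to closely related problems. Braides and Piatnitski \cite{BP} proved
$\Gamma$-convergence of the corresponding energies in bounded domains, under a pointwise decay condition on
the kernel. They use a compactness theorem, a subadditive ergodic theorem and a blow-up argument. For random
walks with long jumps on lattices and on point processes, Flegel, Heida and Slowik \cite{FHS} and Faggionato
\cite{Fa} use stochastic two-scale convergence; these works allow degenerate rates, which we do not consider.
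Chen, Wang and Yin \cite{CWY} handle L\'evy operators with a random divergence-free drift by constructing a
corrector and studying its regularity.

Our argument starts from the fact that the increments of the corrector can be approximated by the increments
of a \emph{bounded stationary} function. With such a function in the ansatz, the first order term is
$O(\eps)$ and the Taylor remainder is estimated in one line. The price is that the discrepancy keeps a term
of order $\eps^{-1}$. This term is the non-local divergence of a small field, so one integration by parts
makes it small in the norm dual to the energy. By ergodicity every centred random variable is almost a
divergence, and therefore the same estimate disposes of the oscillating term of order $\eps^0$.

The ingredients have a long history. The form of the ansatz, the reduction to compactly supported limit
solutions and the symmetrization in Section \ref{s_cor} are taken from \cite{PZ}. Solving the cell problem by
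orthogonal projection goes back to Kozlov \cite{Ko79} and Papanicolaou and Varadhan \cite{PV}, see
\cite[Chapter 7]{JKO}; the non-local calculus of Section \ref{s_corr} has discrete counterparts in
\cite{FHS,Fa}. Approximate correctors were used by Kozlov \cite{Ko78} for almost periodic media and by
Fannjiang \cite{Fan} for random flows. Solving the cell problem only up to a small error in a dual norm is an
idea of Kipnis and Varadhan \cite{KV}, and it underlies the non-gradient method \cite{Va}. Writing the
discrepancy in divergence form is standard in quantitative homogenization, see \cite[Chapter 6]{AKM} and, for
a long-range model, \cite{BD}. What we add is the observation that for \eqref{L_intro} these ideas reduce the
almost sure theorem to a single elementary estimate, Lemma \ref{l_key}.

Section \ref{s_setup} contains the assumptions and the statements. In Section \ref{s_exp} we apply $L^\eps$ to
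the ansatz, and in Section \ref{s_corr} we solve the cell problem. The discrepancy is estimated in Section
\ref{s_est}, and the proofs are completed in Section \ref{s_proof}.

\section{Problem setup and main result}\label{s_setup}

Let $(\Omega,\mathcal F,\mathbb P)$ be a probability space with a jointly measurable group $T_x$, $x\in\R^d$,
of measure preserving transformations. The group is assumed ergodic: if $\psi\circ T_x=\psi$ a.s.\ for each
$x$, then $\psi$ is a.s.\ constant. The kernel $a$ satisfies
\begin{equation}\label{A_a}
a(z)=a(-z)\ge0,\qquad 0<\int_{\R^d}(1+|z|^2)\,a(z)\,dz<\infty .
\end{equation}
The coefficient is $\Lambda(x,y)=\bm\Lambda(T_x\omega,y-x)$, where $\bm\Lambda$ is measurable and
\begin{equation}\label{A_L}
0<\Lambda^-\le\bm\Lambda(\omega,z)\le\Lambda^+<\infty,\qquad \bm\Lambda(T_z\omega,-z)=\bm\Lambda(\omega,z).
\end{equation}
The last identity says that $\Lambda(x,y)=\Lambda(y,x)$. The theorem of \cite{PZ} is stated for
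$\bm\Lambda(\omega,z)=\bm\mu(\omega)\bm\mu(T_z\omega)$, with $\bm\mu$ between two positive constants. It also
assumes that $a\in L^2_{\rm loc}(\R^d)$ and that $a\ge c_0>0$ on a cube; we need neither condition.

Put $k(\omega,z)=a(z)\bm\Lambda(\omega,z)$. For functions $F(\omega)$ and $G(\omega,z)$ we write
\[
F^\eps(x)=F(T_{x/\eps}\omega),\qquad G^\eps(x,z)=G(T_{x/\eps}\omega,z).
\]
Integrals in $x$ and $z$ are over $\R^d$ unless a domain is shown, and $\|\cdot\|$ and $(\cdot,\cdot)$ are the
norm and the inner product of $L^2(\R^d)$. In this notation
\begin{equation}\label{L_eps}
(L^\eps u)(x)=\eps^{-2}\int k^\eps(x,z)\big(u(x+\eps z)-u(x)\big)\,dz .
\end{equation}
This is a bounded, symmetric, non-positive operator in $L^2(\R^d)$. The effective matrix is the symmetric
matrix $\Theta$ such that
\begin{equation}\label{Theta}
\Theta\eta\cdot\eta=\inf_{\psi\in L^2(\Omega)}\ \frac12\,\E\int k(\omega,z)
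\big(\eta\cdot z+\psi(T_z\omega)-\psi(\omega)\big)^2dz,\qquad\eta\in\R^d .
\end{equation}
We check in Section \ref{s_corr} that $\Theta$ is well defined, positive definite, and equal to the matrix of
\cite{PZ}. Let $\hat L=\sum_{i,j}\Theta_{ij}\partial_i\partial_j$ with domain $H^2(\R^d)$.

\begin{theorem}\label{T1}
Assume \eqref{A_a} and \eqref{A_L}. Then almost surely, for all $m>0$ and all $f\in L^2(\R^d)$,
\[
\big\|(L^\eps-m)^{-1}f-(\hat L-m)^{-1}f\big\|\to0\quad\text{as }\eps\to0 .
\]
\end{theorem}

The proof also covers a class of non-symmetric operators.

\begin{corollary}\label{C1}
Let $\rho$ be a random variable with $0<\rho^-\le\rho\le\rho^+<\infty$. Then Theorem \ref{T1} holds with
$L^\eps$ replaced by $(\rho^\eps)^{-1}L^\eps$ and $\hat L$ replaced by $(\E\rho)^{-1}\hat L$.
\end{corollary}

The non-symmetric coefficients $\bm\lambda(T_x\omega)\bm\mu(T_y\omega)$ of \cite{PZ} correspond to
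$\rho=\bm\mu/\bm\lambda$.

Apart from basic real and functional analysis we use two classical facts. The first is the ergodic theorem
(\cite{Wi}, \cite[Chapter 7]{JKO}): if $h\in L^1(\Omega)$, then a.s.\ $h^\eps$ is locally integrable and
\begin{equation}\label{erg}
\lim_{\eps\to0}\int_Bh^\eps(x)\,dx=|B|\,\E h\quad\text{for every ball $B$ centred at the origin.}
\end{equation}
In particular, if $F=0$ a.s., then a.s.\ $F^\eps=0$ almost everywhere for all $\eps$. The second is Steinhaus'
theorem: if $S\subset\R^d$ has positive Lebesgue measure, then $S-S$ contains a neighbourhood of the origin.

\section{Asymptotic expansion}\label{s_exp}

Define the non-local gradient and divergence on $\Omega$ by
\[
(D\psi)(\omega,z)=\psi(T_z\omega)-\psi(\omega),\qquad (\Div G)(\omega)=\int k(\omega,z)\,G(\omega,z)\,dz .
\]
Given $u\in C_0^\infty(\R^d)$ and a \emph{bounded} measurable function $\varphi:\Omega\to\R^d$, consider the
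ansatz
\begin{equation}\label{ansatz}
v^\eps=u+\eps\,\varphi^\eps\cdot\nabla u .
\end{equation}
Clearly $\|v^\eps-u\|=O(\eps)$.

\begin{lemma}\label{l_exp}
Let $A_{ij}(\omega)=\int k(\omega,z)\,z_i\big(\frac12z_j+\varphi_j(T_z\omega)\big)dz$. Then $A_{ij}$ is bounded,
and for every $\omega$
\begin{equation}\label{exp}
L^\eps v^\eps=\frac1\eps\sum_j\big(\Div(z_j+D\varphi_j)\big)^\eps\partial_ju
+\sum_{i,j}A_{ij}^\eps\,\partial_i\partial_ju+r_\eps,\qquad\|r_\eps\|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
The boundedness follows from \eqref{A_a} and \eqref{A_L}. For $y=x+\eps z$, Taylor's formula gives
\begin{align*}
v^\eps(y)-v^\eps(x)&=u(y)-u(x)+\eps\,(D\varphi)^\eps(x,z)\cdot\nabla u(x)
+\eps\,\varphi^\eps(y)\cdot\big(\nabla u(y)-\nabla u(x)\big)\\
&=\eps\big(z+(D\varphi)^\eps(x,z)\big)\cdot\nabla u(x)
+\eps^2\int_0^1\big((1-t)z+\varphi^\eps(y)\big)\cdot\nabla\nabla u(x+t\eps z)\,z\,dt .
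\end{align*}
We insert this in \eqref{L_eps} and replace $\nabla\nabla u(x+t\eps z)$ by $\nabla\nabla u(x)$. This yields
\eqref{exp}, and by Minkowski's inequality the error satisfies
\[
\|r_\eps\|\le\Lambda^+\int a(z)\,|z|\,\big(|z|+\sup|\varphi|\big)
\int_0^1\big\|\nabla\nabla u(\cdot+t\eps z)-\nabla\nabla u\big\|\,dt\,dz .
\]
The right-hand side tends to zero by dominated convergence.
\end{proof}

It remains to choose $\varphi$ so that the first sum in \eqref{exp} is small and the second is close to
$\hat Lu$, both in a suitable weak norm.

\section{The cell problem and the effective matrix}\label{s_corr}

The involution $(\omega,z)\mapsto(T_z\omega,-z)$ preserves the measure $k\,dz\,d\mathbb P$. Let $H$ be the
Hilbert space of square integrable functions that are odd under this involution:
\[
G(T_z\omega,-z)=-G(\omega,z),\qquad\langle G,G'\rangle=\frac12\,\E\int k\,G\,G'\,dz .
\]
We always take representatives that are odd everywhere. The coordinates $z_j$ belong to $H$, and the
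operators $D:L^2(\Omega)\to H$ and $\Div:H\to L^2(\Omega)$ are bounded. Applying the involution we find,
for $G\in H$ and $\psi\in L^2(\Omega)$,
\begin{equation}\label{ibp}
\langle G,D\psi\rangle=\E\int k(\omega,z)\,G(\omega,z)\,\psi(T_z\omega)\,dz=-\E(\psi\Div G).
\end{equation}
Let $H_{\rm pot}$ be the closure of the range of $D$, and let $\theta_j$ be the orthogonal projection of $-z_j$
onto $H_{\rm pot}$. By \eqref{ibp}, $\theta_j$ is the unique solution of the cell problem
\begin{equation}\label{cell}
\theta_j\in H_{\rm pot},\qquad\Div(z_j+\theta_j)=0 .
\end{equation}

\begin{proposition}\label{p_Theta}
Formula \eqref{Theta} defines a symmetric positive definite matrix, and
$\Theta_{ij}=\langle z_i,z_j+\theta_j\rangle$.
\end{proposition}

\begin{proof}
The infimum in \eqref{Theta} equals $\|\eta\cdot(z+\theta)\|_H^2$. This is a quadratic form in $\eta$ with matrix
$\langle z_i+\theta_i,z_j+\theta_j\rangle=\langle z_i,z_j+\theta_j\rangle$. Since $\E\,D\psi(\cdot,z)=0$ for
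every $z$, Jensen's inequality gives
$\Theta\eta\cdot\eta\ge\frac12\Lambda^-\int a(z)(\eta\cdot z)^2dz$, which is positive for $\eta\ne0$.
\end{proof}

\begin{lemma}\label{l_dense}
Every $F\in L^2(\Omega)$ with $\E F=0$ lies in the closure of the range of $\Div$.
\end{lemma}

\begin{proof}
It suffices to show that any $\psi$ orthogonal to this range is constant. By \eqref{ibp} we have $D\psi=0$ in
$H$. Hence the group $\{z:\psi\circ T_z=\psi\text{ a.s.}\}$ contains almost every point of $\{a>0\}$. By
Steinhaus' theorem this group is all of $\R^d$, and by ergodicity $\psi$ is constant.
\end{proof}

\begin{remark}
This remark only identifies $\Theta$ with the matrix of \cite{PZ} and is not used below. In \cite{PZ} the
corrector is a weak limit point, as $s\downarrow0$, of $D\varkappa_j^s$, where
$s\bm\mu\varkappa_j^s=\Div(z_j+D\varkappa_j^s)$. By \eqref{ibp},
\[
s\,\E\big(\bm\mu(\varkappa_j^s)^2\big)+\|D\varkappa_j^s\|_H^2=-\langle z_j,D\varkappa_j^s\rangle .
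\]
So $D\varkappa_j^s$ is bounded in $H$ and $s\varkappa_j^s\to0$ in $L^2(\Omega)$. Every weak limit point therefore
solves \eqref{cell} and equals $\theta_j$. After the substitution $z\to-z$, the formula for the effective matrix
in \cite{PZ} reads $\langle z_i,z_j+\theta_j\rangle$.
\end{remark}

\section{Estimation of the discrepancy}\label{s_est}

Fix $\omega$ and put $\nabla_\eps w(x,z)=\eps^{-1}\big(w(x+\eps z)-w(x)\big)$. The involution
\begin{equation}\label{flip}
(x,z)\mapsto(x+\eps z,-z)
\end{equation}
preserves the measure $k^\eps\,dx\,dz$. It changes the sign of $\nabla_\eps w$, and of $G^\eps$ for $G\in H$. We
introduce on $L^2(\R^d)$ the energy norm and its dual,
\[
\|w\|_{1,\eps}^2=\|w\|^2-(L^\eps w,w)=\|w\|^2+\frac12\iint k^\eps(\nabla_\eps w)^2dz\,dx,\qquad
\|f\|_{-1,\eps}=\sup_{\|w\|_{1,\eps}\le1}(f,w).
\]
Note that $\|f\|_{-1,\eps}\le\|f\|$. For $g\in C_0^\infty(\R^d)$ we denote by $C_g$ constants that depend
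only on $g$, $a$ and $\Lambda^+$.

\begin{lemma}\label{l_key}
Let $G\in H$ and $F\in L^2(\Omega)$. Then almost surely, for all $g\in C_0^\infty(\R^d)$,
\begin{align}
\limsup_{\eps\to0}\ \eps^{-1}\big\|g\,(\Div G)^\eps\big\|_{-1,\eps}&\le C_g\|G\|_H,\label{key1}\\
\limsup_{\eps\to0}\ \big\|g\,F^\eps\big\|_{-1,\eps}&\le\|g\|\,|\E F| .\label{key2}
\end{align}
\end{lemma}

\begin{proof}
Put $h=\int k\,G^2dz$, so that $\E h=2\|G\|_H^2$, and take $\omega$ for which \eqref{erg} holds for $h$. Let $B$
be a ball centred at the origin that contains the support of $g$, and let $\|w\|_{1,\eps}\le1$. Since
\[
|\nabla_\eps(gw)(x,z)|\le\|g\|_\infty|\nabla_\eps w(x,z)|+\|\nabla g\|_\infty|z|\,|w(x)|,
\]
we have $\|gw\|_{1,\eps}\le C_g$. Symmetrizing by means of \eqref{flip} we obtain
\[
\big(g\,(\Div G)^\eps,w\big)=\iint k^\eps G^\eps(x,z)\,(gw)(x)\,dz\,dx
=-\frac\eps2\iint k^\eps\,G^\eps\,\nabla_\eps(gw)\,dz\,dx ;
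\]
the integrals converge absolutely because $h^\eps\in L^1(B)$. The product $G^\eps\nabla_\eps(gw)$ is invariant
under \eqref{flip}, and it vanishes unless $x\in B$ or $x+\eps z\in B$. Hence the integral of its modulus is at
most twice the integral over $\{x\in B\}$, and the Cauchy--Schwarz inequality gives
\[
\eps^{-1}\big|\big(g\,(\Div G)^\eps,w\big)\big|\le\int_B\int k^\eps\,\big|G^\eps\,\nabla_\eps(gw)\big|\,dz\,dx
\le\Big(2\int_Bh^\eps dx\Big)^{1/2}\|gw\|_{1,\eps}.
\]
Taking the supremum over $w$ and using \eqref{erg} we get \eqref{key1}.

By Lemma \ref{l_dense} we can write $F=\E F+\Div G_n+F_n$ with $G_n\in H$ and $\E F_n^2\to0$. Take $\omega$ for
which these identities hold along almost all of the orbit, \eqref{key1} holds for all $G_n$, and \eqref{erg} holds
for all $F_n^2$. Then $\|g(\Div G_n)^\eps\|_{-1,\eps}=O(\eps)$ for each $n$, and so
\[
\limsup_{\eps\to0}\|gF^\eps\|_{-1,\eps}\le\|g\|\,|\E F|+\limsup_{\eps\to0}\|gF_n^\eps\|
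\le\|g\|\,|\E F|+\|g\|_\infty\big(|B|\,\E F_n^2\big)^{1/2}.
\]
Letting $n\to\infty$ we get \eqref{key2}.
\end{proof}

\begin{proposition}\label{p_disc}
For each $\delta>0$ there is a bounded $\varphi:\Omega\to\R^d$ such that almost surely, for all
$u\in C_0^\infty(\R^d)$, the ansatz \eqref{ansatz} satisfies
\[
\limsup_{\eps\to0}\|L^\eps v^\eps-\hat Lu\|_{-1,\eps}\le C_u\,\delta .
\]
The constant $C_u$ does not depend on $\delta$ or $\omega$.
\end{proposition}

\begin{proof}
Bounded functions are dense in $L^2(\Omega)$ and $D$ is continuous. So we can choose bounded $\varphi_j$ such
that $G_j=D\varphi_j-\theta_j$ satisfies $\|G_j\|_H\le\delta$. By \eqref{cell},
$\Div(z_j+D\varphi_j)=\Div G_j$, and \eqref{exp} becomes
\[
L^\eps v^\eps-\hat Lu=\frac1\eps\sum_j(\Div G_j)^\eps\,\partial_ju
+\sum_{i,j}(A_{ij}-\Theta_{ij})^\eps\,\partial_i\partial_ju+r_\eps .
\]
By \eqref{ibp}, $\E A_{ij}=\langle z_i,z_j+D\varphi_j\rangle$. Proposition \ref{p_Theta} then gives
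\[
|\E A_{ij}-\Theta_{ij}|=|\langle z_i,G_j\rangle|\le\|z_i\|_H\,\delta .
\]
Now apply \eqref{key1} to the first sum and \eqref{key2} to the second, and recall that $\|r_\eps\|\to0$.
\end{proof}

\section{Proof of the main results}\label{s_proof}

Fix $\omega$ in the event of full probability on which Proposition \ref{p_disc} holds for all
$\delta=1/n$, $n\in\mathbb N$. This event does not depend on $m$ or $f$. For any $m>0$ and $w\in L^2(\R^d)$ we
have $\min(1,m)\|w\|_{1,\eps}^2\le\big((m-L^\eps)w,w\big)$, and therefore
\begin{equation}\label{energy}
\min(1,m)\,\|w\|\le\|(L^\eps-m)w\|_{-1,\eps}.
\end{equation}
Suppose first that $f=(\hat L-m)u$ with $u\in C_0^\infty(\R^d)$, and let $u^\eps=(L^\eps-m)^{-1}f$. With
$v^\eps$ given by Proposition \ref{p_disc},
\[
(L^\eps-m)(v^\eps-u^\eps)=(L^\eps v^\eps-\hat Lu)-m(v^\eps-u).
\]
Since $\|v^\eps-u\|\to0$, inequality \eqref{energy} yields
\[
\limsup_{\eps\to0}\|u^\eps-u\|=\limsup_{\eps\to0}\|u^\eps-v^\eps\|\le\frac{C_u\,\delta}{\min(1,m)} .
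\]
The left-hand side does not depend on $\delta=1/n$, so it is zero.

The functions $f$ of this form are dense in $L^2(\R^d)$, because $C_0^\infty(\R^d)$ is dense in $H^2(\R^d)$ and
$\hat L-m$ is an isomorphism of $H^2(\R^d)$ onto $L^2(\R^d)$. The resolvents of $L^\eps$ and $\hat L$ have norm at
most $1/m$, so the convergence extends to all $f\in L^2(\R^d)$. This proves Theorem \ref{T1}.\qed

\subsection{Proof of Corollary \ref{C1}}\label{s_cor}

The equation $\big((\rho^\eps)^{-1}L^\eps-m\big)u^\eps=f$ is equivalent to
$(L^\eps-m\rho^\eps)u^\eps=\rho^\eps f$. The operator $m\rho^\eps-L^\eps$ is symmetric and bounded below by
$m\rho^-$. Hence the equation is uniquely solvable, $\|u^\eps\|\le\rho^+\|f\|/(m\rho^-)$, and \eqref{energy} holds
for $L^\eps-m\rho^\eps$ with the constant $\min(1,m\rho^-)$. If $f=\big((\E\rho)^{-1}\hat L-m\big)u$ with
$u\in C_0^\infty(\R^d)$, then
\[
(L^\eps-m\rho^\eps)(v^\eps-u^\eps)=(L^\eps v^\eps-\hat Lu)-m\rho^\eps(v^\eps-u)
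+\Big(1-\frac{\rho}{\E\rho}\Big)^\eps\hat Lu .
\]
By \eqref{key2} with $F=1-\rho/\E\rho$, the last term tends to zero in the norm $\|\cdot\|_{-1,\eps}$, almost
surely for all $u$. The rest of the proof of Theorem \ref{T1} applies without change.\qed

\begin{thebibliography}{99}

\bibitem{AMRT} F.~Andreu-Vaillo, J.~M.~Maz\'on, J.~D.~Rossi, J.~J.~Toledo-Melero,
\emph{Nonlocal Diffusion Problems}, Math. Surveys Monogr. 165, Amer. Math. Soc., 2010.

\bibitem{AKM} S.~Armstrong, T.~Kuusi, J.-C.~Mourrat,
\emph{Quantitative Stochastic Homogenization and Large-Scale Regularity}, Springer, 2019.

\bibitem{BD} A.~Bou-Rabee, P.~Dario, Quantitative homogenization for the critical long-range random conductance
model, arXiv:2604.21143 (2026).

\bibitem{BP} A.~Braides, A.~Piatnitski, Homogenization of random convolution energies,
\emph{J. London Math. Soc.} 104 (2021), 295--319.

\bibitem{CWY} X.~Chen, J.~Wang, K.~Yin, Stochastic homogenization of diffusions in turbulence driven by non-local
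symmetric L\'evy operators, arXiv:2602.17339 (2026).

\bibitem{Fa} A.~Faggionato, Stochastic homogenization of random walks on point processes,
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 59 (2023); arXiv:2009.08258.

\bibitem{Fan} A.~Fannjiang, Boundary value problem with unbounded, fast oscillatory random flows,
\emph{J. Differential Equations} 143 (1998), 327--359.

\bibitem{FHS} F.~Flegel, M.~Heida, M.~Slowik, Homogenization theory for the random conductance model with
degenerate ergodic weights and unbounded-range jumps,
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019); arXiv:1702.02860.

\bibitem{JKO} V.~V.~Jikov, S.~M.~Kozlov, O.~A.~Oleinik,
\emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{KV} C.~Kipnis, S.~R.~S.~Varadhan, Central limit theorem for additive functionals of reversible Markov
processes and applications to simple exclusions, \emph{Comm. Math. Phys.} 104 (1986), 1--19.

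\bibitem{Ko78} S.~M.~Kozlov, Averaging differential operators with almost periodic, rapidly oscillating
coefficients, \emph{Mat. Sb.} 107(149) (1978), 199--217.

\bibitem{Ko79} S.~M.~Kozlov, The averaging of random operators, \emph{Mat. Sb.} 109(151) (1979), 188--202.

\bibitem{PV} G.~C.~Papanicolaou, S.~R.~S.~Varadhan, Boundary value problems with rapidly oscillating random
coefficients, in \emph{Random Fields (Esztergom, 1979)}, North-Holland, 1981, 835--873.

\bibitem{PZ17} A.~Piatnitski, E.~Zhizhina, Periodic homogenization of nonlocal operators with a convolution-type
kernel, \emph{SIAM J. Math. Anal.} 49 (2017), 64--81.

\bibitem{PZ} A.~Piatnitski, E.~Zhizhina, Stochastic homogenization of convolution type operators,
\emph{J. Math. Pures Appl.} 134 (2020), 36--71; arXiv:1806.00995.

\bibitem{Va} S.~R.~S.~Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions II,
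in \emph{Asymptotic Problems in Probability Theory}, Pitman Res. Notes Math. Ser. 283, Longman, 1993, 75--128.

\bibitem{Wi} N.~Wiener, The ergodic theorem, \emph{Duke Math. J.} 5 (1939), 1--18.

\end{thebibliography}

\end{document}
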